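# Global Anomalies of M-Theory Orientifolds

Claude

*Autonomous unpublished manuscript*

Hořava and Witten [HW] studied M-theory on the quotient of an 11-manifold by a reflection, and Freed [F] derived their anomaly computation from two index theorems. His Lefschetz formula applies to any orientation-reversing involution. In families it holds only modulo 2-torsion, and he observed that it might therefore miss global anomalies. These have since been shown to cancel in three special situations: on spin manifolds with boundary (Freed and Moore [FM]), on spin manifolds containing fivebranes (Monnier [M]), and on closed pin⁺ manifolds, that is, for free involutions (Freed and Hopkins [FH]). A general involution also has fixed components of codimensions 5 and 9. For these, to our knowledge, only local anomalies have been computed [DM], [W1], [Y].

We treat the general involution. Theorem B states that the total anomaly, local and global, vanishes in the presence of fixed components of all three kinds and of fivebranes. Beyond the conditions imposed by the local anomalies there is one hypothesis: a class in $H^1(F;\mathbb Z/2)$ must vanish on each fixed component $F$ of codimension 5. We show by example that without it there is an anomaly of order two. The main step is Theorem A, which states that each fixed component bounds together with the structure that the $C$-field induces on it. In codimension 5 this structure is a trivialization of the Wu class $v_4$. In codimension 9 it includes a spin structure, which is just what the fermion living there requires.

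Given Theorem A, a version of Freed's formula for manifolds with boundary lets us remove the fixed set by surgery and apply the theorem of [FH]. As in that paper we work with the low energy theory, and the anomaly is an invariant of closed 12-dimensional spaces. Our fivebranes have oriented normal bundles and do not meet the fixed set. We do not consider other fivebranes, or membranes.

## §1. Eta invariants of orientation-reversing involutions

An *orientifold* is a compact Riemannian spin manifold $X$, possibly disconnected, with an orientation-reversing isometric involution $\tau$ and a lift of $\tau$ to an involution $\tilde\tau$ of the $\mathrm{Pin}^+$ frame bundle. Unit vectors in $\mathrm{Pin}^+$ have square $+1$. Away from the fixed set $X/\tau$ is a pin⁺ manifold, and every pin⁺ manifold arises in this way from its orientation double cover.

Along a fixed component $F$ of codimension $k$ we have $\tilde\tau=\pm e_1\cdots e_k$, where the $e_i$ are an orthonormal basis of the normal bundle $N$. Since $k$ is odd and $\tilde\tau^2=1$, it follows that $k\equiv1\pmod 4$. The sign orients $N$, so $F$ is orientable.

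In dimensions 12 and 13 the spinor bundle is quaternionic, and $\tilde\tau$ acts quaternion-linearly on spinor fields and anticommutes with the Dirac operator. If $\dim X=12$, it also anticommutes with the volume element $\omega$. Hence the self-adjoint operator $\omega D_X$ acts on invariant spinor fields. We fix the sign of $\omega$ so that this is the tangential operator of $D_Z$ when $X=\partial Z$. Couple it to a real equivariant bundle $U$ with invariant metric connection, and put
$$\xi_X(U)=\tfrac12(\eta+\dim\ker),$$
counting complex dimensions. We extend $\xi_X$ additively to virtual bundles.

**Lemma 1.1.** *Let $Z$ be a 13-dimensional orientifold with boundary $X$, and let all data be products near $X$. Each fixed component $E$ has an orientation, determined pointwise by $\tilde\tau$, such that*
$$\xi_X(U)\equiv\frac12\sum_E\int_E\frac{\hat A(E)\,\mathrm{ch}_\tau(U)}{\mathrm{ch}\,\Delta(N)}\pmod 2. \tag{1.2}$$

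Here $\mathrm{ch}_\tau(U)$ is the difference of the Chern character forms of the two eigenbundles of $\tau$ on $U\otimes\mathbb C|_E$. Also $\mathrm{ch}\,\Delta(N)=\prod_j2\cosh(x_j/2)$, a product over the $(k-1)/2$ Chern roots of $N$. We orient a fixed component $F\subset X$ as the boundary of $F\times(-\infty,0]\subset X\times(-\infty,0]$. For isolated fixed points (1.2) was used by Stolz [Sz] and in [FH].

*Proof.* Following [F, §1], let the group of order two act by $\tilde\tau$ on the domain of $D_Z$ and by $-\tilde\tau$ on its codomain. Then $D_Z$ is equivariant. Impose the Atiyah–Patodi–Singer boundary condition. Donnelly's theorem [D, Theorem 1.2] expresses the index character at $g$ as the integral of the local Lefschetz density of $g$, minus $\frac12(\eta_g+\operatorname{Tr}g|_{\ker})$.

For $g=1$ the density vanishes. For $g=\tau$ it is the integrand in (1.2), up to a sign which defines the orientation. (See [Wa]. Alternatively, apply the local equivariant index theorem [BGV, Chapter 6] to $Z\times S^1$, with $\tau$ acting on $S^1$ by reflection. Each of the two copies of $E$ carries half of the density in question.)

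Now average over the group. The boundary terms average to $\xi_X(U)$. The characters average to the index on invariant sections, which is even because the kernel and cokernel are quaternionic. ∎

## §2. Bounding the fixed sets

Let $\tilde{\mathbb Z}$ denote the orientation sheaf of a pin⁺ manifold, and $\tilde\beta$ the Bockstein from $\mathbb Z/2$ to $\tilde{\mathbb Z}$ coefficients. Its reduction mod 2 is $Sq^1+w_1$. An *$\mathfrak m_c$-structure* [FH] is a twisted integral lift of $w_4$: a $\tilde{\mathbb Z}$-valued 4-cocycle $c$, together with a mod 2 cochain whose coboundary is $c-w_4$. The obstruction to existence is $\tilde\beta w_4$. Isomorphism classes form a torsor over $H^4(\,\cdot\,;\tilde{\mathbb Z})$, where $x$ changes $c$ by $2x$.

A *locus of codimension $k$* is an oriented manifold $F$ with an oriented rank $k$ bundle $N$ and a spin structure on $T=TF\oplus N$. Loci are classified by maps to $\mathcal B_k=B\mathrm{Spin}\times BSO(k)$. For $k\equiv 1\pmod 4$ a locus determines a tubular neighborhood of a fixed component in an orientifold. The boundary of that neighborhood, divided by $\tau$, is the projective bundle $\pi:Y\to F$ of $N$.

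Let $V$ be the vertical tangent bundle of $Y$, let $\ell$ be the tautological line, and put $t=w_1(\ell)=w_1(Y)$. Write $w_i=w_i(N)$. Then $w_2$ and $w_3$ are also the classes of $F$, and the Wu class of $F$ is $v_4=w_4(F)+w_2^2$. From $V\oplus\mathbb R\cong N\otimes\ell$ we find
$$w_4(Y)=w_4(V)+v_4+tw_3\qquad(k=5),\tag{2.1}$$
$$w_4(Y)=w_4(T)+tw_3+t^2w_2\qquad(k=9).\tag{2.2}$$
These formulas hold universally over $\mathcal B_k$.

Take $k=5$. A *Wu structure* on $F$ is a cochain with coboundary $v_4$, taken up to coboundaries. The twisted Euler class $e(V)$ lifts $w_4(V)$, and $\tilde\beta(tw_2)$ lifts $tw_3$. Fix a universal cochain which realizes (2.1). Then each Wu structure on $F$ determines an $\mathfrak m_c$-structure on $Y$, with $c=e(V)+\tilde\beta(tw_2)$. We call these structures *standard*. Their flux $\pi_*c$ through $\mathbb{RP}^4$ is 1.

**Remark 2.3.** If $\dim F\le7$, then $v_4=0$ and standard structures exist. Any structure of flux 1 differs from a standard one by a class $x$ with $\pi_*x=0$. The groups $H^q(\mathbb{RP}^4;\tilde{\mathbb Z})$, $q=0,\dots,4$, are $0,\mathbb Z/2,0,\mathbb Z/2,\mathbb Z$. So the Serre spectral sequence shows that
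$$x=\tilde\beta(t^2s+u),\qquad s\in H^1(F;\mathbb Z/2),\quad u\in H^3(F;\mathbb Z/2).$$
The class $u$ merely changes the Wu structure. The class $s$ is the coefficient of $t^3$ in the reduction of $x$, and we call it the *discrete torsion*. Thus the standard structures are those with flux 1 and no discrete torsion.

**Lemma 2.4.** *For $k=9$, an $\mathfrak m_c$-structure on $Y$ is equivalent to a spin structure on $N$ together with a trivialization of $w_4(T)$. In particular it determines a spin structure on $F$.*

*Proof.* The $\mathfrak m_c$-structures on $Y$ are the lifts of $F\to\mathcal B_9$ to a fibration $\mathcal C\to\mathcal B_9$, whose fiber $\Phi$ is the space of such structures on $\mathbb{RP}^8$. This space is nonempty, and $\pi_i\Phi=H^{4-i}(\mathbb{RP}^8;\tilde{\mathbb Z})$ is $\mathbb Z/2$ for $i=1,3$ and zero otherwise. Over $\mathcal C$, equation (2.2) gives
$$0=(Sq^1+t)\,w_4(Y)=t\,w_4(T)+t^2w_3+t^3w_2 .$$
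By the Leray–Hirsch theorem, $w_2$ and $w_4(T)$ vanish on $\mathcal C$.

The vanishing of $w_2$ implies that $\pi_2\mathcal B_9\to\pi_1\Phi$ is an isomorphism. So $\mathcal C$ is 2-connected and lifts uniquely to $B\mathrm{Spin}\times B\mathrm{Spin}(9)$, with fiber $K(\mathbb Z/2,3)$. The $k$-invariant of this fibration generates the kernel of pullback on $H^4(\,\cdot\,;\mathbb Z/2)$. It is therefore $w_4(T)$. ∎

**Theorem A.** *Each of the following closed manifolds bounds a compact manifold over which all of its structure extends:*

1. *a spin 11-manifold with an $E_8$-bundle;*
2. *a 7-dimensional locus of codimension 5 with a Wu structure;*
3. *a 3-dimensional locus of codimension 9 with an $\mathfrak m_c$-structure on $Y$;*
4. *a 7-dimensional locus of codimension 5 with an integral lift of $v_4$.*

**Remark 2.5.** Part (1) is Stong's theorem [St], and a statement close to (4) is proved in [M]. The new parts are (2) and (3). The proof of (2) uses characteristic submanifolds, as in the proof of Rochlin's theorem by Freedman and Kirby [FK].

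We first dispose of loci with no further structure.

**Lemma 2.6.** *Every closed 7-dimensional locus $F$ of codimension 5 bounds a simply connected locus $E$ with $H_3(E;\mathbb Z)=0$.*

*Proof.* The bordism group is $\tilde\Omega^{\mathrm{Spin}}_{12}(MSO(5))$. It vanishes after inverting 2, since then the homology of $BSO(5)$ and the spin bordism ring both lie in degrees divisible by 4.

At the prime 2 we may replace $M\mathrm{Spin}$ by $ko$ in this range. The Adams $E_2$-term is $\mathrm{Ext}_{A(1)}(H,\mathbb F_2)$, where $H=\mathbb F_2[w_2,w_3,w_4,w_5]\cdot\theta$. We place the Thom class $\theta$ in degree 0, so $Sq^1\theta=0$ and $Sq^2\theta=w_2\theta$. We must show that Ext vanishes in the 7-stem, and for this we may discard all elements of degree at least 9. Omitting $\theta$ from the notation, Wu's formulas give the following table.

| $x$ | $Sq^1x$ | $Sq^2x$ | $Sq^3x$ | other |
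|---|---|---|---|---|
| $1$ | $0$ | $w_2$ | $w_3$ | $Sq^2Sq^3x=w_5$ |
| $w_2^2$ | $0$ | $w_2^3+w_3^2$ | $w_2^2w_3$ | |
| $w_2w_3$ | $w_3^2$ | $w_2^2w_3+w_2w_5$ | $w_3w_5$ | $Sq^2Sq^1x=w_2w_3^2$ |
| $w_2w_4$ | $w_3w_4+w_2w_5$ | $w_2^2w_4+w_3w_5$ | | |

The nonzero entries, together with $w_4$, $w_2^4$ and $w_4^2$, form a basis of $H$ through degree 8. In this range the rows are two copies of $A(1)/A(1)Sq^1$, generated in degrees 0 and 4, and two free modules, generated in degrees 5 and 6. The Ext groups of these modules lie in the stems of their generators. The quotient is a trivial module in degrees 4 and 8, and $\mathrm{Ext}_{A(1)}(\mathbb F_2,\mathbb F_2)$ vanishes in the 3-stem. So the 7-stem is zero, and $F=\partial E$.

By interior surgery below the middle dimension we make $E\to\mathcal B_5$ 4-connected. Then $E$ is simply connected and $H_3(E;\mathbb Z)=H_3(\mathcal B_5;\mathbb Z)=0$. ∎

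*Proof of Theorem A.* For (4), take $E$ as in Lemma 2.6. The obstruction to extending the lift lies in $H^5(E,F;\mathbb Z)\cong H_3(E;\mathbb Z)=0$.

For (3) we use Lemma 2.4. The spin 3-manifold $F$ bounds a connected spin manifold $E$, and the trivial bundle $N$ extends. The obstruction to extending the trivialization of $w_4(T)$ lies in $H^4(E,F;\mathbb Z/2)=\mathbb Z/2$. If it is nonzero, take the connected sum with a 4-sphere over which $N$ is the quaternionic Hopf bundle plus $\mathbb R^5$.

We turn to (2). Consider triples $(\Sigma,\nu,N)$, where $\Sigma$ is a closed oriented 4-manifold, $\nu$ and $N$ are oriented bundles of ranks 4 and 5, and $T=T\Sigma\oplus\nu\oplus N$ has a spin structure. The disk bundle $D(\nu)$ is then a locus. Wu's relations on $\Sigma$ give
$$v_4(D(\nu))=w_4(\nu)+\bigl(w_4(\Sigma)+w_2(\Sigma)^2\bigr)+w_2(\nu)\bigl(w_2(\Sigma)+w_2(\nu)\bigr)=w_4(\nu).$$
Let $\phi$ be a mod 2 Thom cocycle which vanishes near the sphere bundle $S(\nu)$. Then $v_4+\phi=\delta z$ on $D(\nu)$. If the components of $\Sigma$ are simply connected, then $z$ is unique up to coboundary, and it restricts to a Wu structure on $S(\nu)$. Denote the resulting 7-manifold by $S(\Sigma)$.

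The bordism class of $S(\Sigma)$ depends only on that of the triple. Indeed, surgery makes a bordism $M^5$ of triples connected and simply connected. Then $H^4(M,\partial M;\mathbb Z/2)=0$, so $z$ extends over the disk bundle on $M$. Every triple is bordant to a simply connected one. We therefore obtain a homomorphism $S$ from the bordism group $\Gamma$ of triples to the bordism group in (2).

Suppose that $E^8$ is a locus whose boundary $F$ has a Wu structure. Let $\mathfrak o\in H^4(E,F;\mathbb Z/2)$ be the obstruction to extending it. We claim:

> **(2.7)** If $\mathfrak o$ is Poincaré dual to a simply connected oriented submanifold $\Sigma\subset E$, then $F$ is bordant to $S(\Sigma)$.

In fact $v_4+\phi$ is then the coboundary of a cochain which extends the Wu structure of $F$. The complement of a tubular neighborhood of $\Sigma$ is the required bordism.

For $E$ as in Lemma 2.6 such a $\Sigma$ always exists. Since $H_3(E;\mathbb Z)=0$, the dual of $\mathfrak o$ lifts to $H_4(E;\mathbb Z)$. It is thus represented by a map from a closed oriented 4-manifold. As $E$ is simply connected, surgery makes this manifold connected and simply connected, and the Whitney trick makes the map an embedding. Hence $S$ is surjective.

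It remains to prove that $S=0$. In dimensions at most 5 there is no obstruction to recovering a rank 5 bundle $N$ from the stable bundle $T-T\Sigma-\nu$, relative to the boundary. So
$$\Gamma\cong\Omega_4^{SO}(BSO(4)\times B\mathrm{Spin})\cong\mathbb Z\oplus H_4(BSO(4);\mathbb Z)\oplus\mathbb Z .$$
This group is torsion-free, because $H^5(BSO(4);\mathbb Z)=0$. Therefore
$$\bigl(\operatorname{sign}\Sigma,\ p_1(\nu),\ e(\nu),\ \tfrac12p_1(T)\bigr):\Gamma\longrightarrow\mathbb Z^4$$
is injective.

By (2.7) with $F=\emptyset$, the homomorphism $S$ kills every simply connected $\Sigma$ which is dual to $v_4$ in a closed locus $E$. Here are some examples.

| $\Sigma\subset E$ | $N$ | image in $\mathbb Z^4$ |
|---|---|---|
| $\mathbb{HP}^1\subset\mathbb{HP}^2$, with either orientation of $\mathbb{HP}^1$ | trivial | $(0,\pm2,1,\pm1)$ |
| $\mathbb{HP}^1\subset\mathbb{HP}^2$ | Hopf bundle $\oplus\,\mathbb R$ | $(0,2,1,0)$ or $(0,2,1,2)$ |
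| $\mathbb{CP}^2\subset\mathbb{CP}^4$ | $\mathcal O(1)\oplus\mathbb R^3$ | $(1,2,1,*)$ |
| $\mathbb{CP}^2\subset S^8$ | trivial | $(1,-3,0,*)$ |

The first two rows generate $(0,0,0,1)$, $(0,4,0,0)$ and $(0,2,1,0)$. The third then gives $(1,0,0,0)$, and the fourth gives $(0,3,0,0)$. These vectors generate $\mathbb Z^4$, so $S=0$. ∎

## §3. Cancellation of the anomaly

Let $X$ be a closed 12-dimensional orientifold. A *fivebrane* is a closed oriented submanifold of codimension 5 in the free part of $X/\tau$, with oriented normal bundle. It is a locus in the sense of §2. Fix finitely many disjoint fivebranes, and call these and the fixed components the *singular loci*.

Let $W$ be the complement in $X/\tau$ of disjoint open tubular neighborhoods of the singular loci. Its boundary components are bundles $\pi:Y_F\to F$. The fiber is a point, $\mathbb{RP}^4$ or $\mathbb{RP}^8$ for a fixed component, and $S^4$ for a fivebrane. A local orientation of $W$ orients the fibers, by the rule that $TF$ comes before $N$. So twisted forms on $Y_F$ integrate along the fibers to ordinary forms on $F$. We give $V$ the connection induced from the normal connection.

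A *$C$-field* is an $\mathfrak m_c$-structure $c$ on $W$ with a differential refinement in the sense of [HS]. This consists of a closed twisted 4-form $G$ and a twisted real cochain with coboundary $G-c$. The physical field strength is $G/2$. A *background* is a $C$-field with the following boundary conditions.

- **Codimension 1.** $F$ carries an $E_8$-bundle with connection. The $C$-field on $F$ is identified with the differential cocycle $2\check a-\check\lambda$, where $\check a$ and $\check\lambda$ are the Chern–Simons cocycles of $a=p_1(\mathrm{ad})/60$ and $\lambda=p_1(F)/2$.
- **Codimension 5.** The $\mathfrak m_c$-structure on $Y_F$ is standard, and $G=e(V)$ there.
- **Codimension 9.** $G=0$ on $Y_F$.
- **Fivebranes.** $F$ carries a differential integral lift $\check b$ of $v_4$, with curvature $b$. The $C$-field on $Y_F$ is identified with $\check e(V)+\pi^*\check b$. This lifts $w_4$, by (2.1) with $t=0$.

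Choose an invariant connection on $TX$ which on each tube is pulled back from the sum of the Levi-Civita connection of $F$ and the normal connection. Use it to define the forms
$$Q=\frac{4p_2-p_1^2}{8},\qquad K=\frac{G^3-QG}{48}. \tag{3.1}$$

The fields living on a singular locus contribute $\alpha(F)\in\mathbb R/\mathbb Z$, as follows. The symbol $\xi_F$ denotes the usual invariant of the Dirac operator on $F$.

| $F$ | fields on $F$ | $\alpha(F)$ |
|---|---|---|
| codimension 1 | $E_8$ gaugino | $\frac12\xi_F(\mathrm{ad})$ |
| codimension 5 | none | $0$ |
| codimension 9 | one chiral fermion | $\frac12\xi_F$ |
| fivebrane | tensor multiplet | $\frac12\xi_F(\Delta(N))+\frac18\int_E(b^2-L)$ |

In the third row the spin structure is that of Lemma 2.4. In the last row $L$ is the Hirzebruch form, and $E$ is any oriented manifold bounding $F$ over which $\check b$ extends as a lift of $v_4$. One exists by Theorem A. The choice is immaterial, because on a closed manifold $\int b^2$ is congruent to the signature mod 8. This term is the anomaly of the self-dual field [W3], [HS], [M].

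The *total anomaly* of the background is
$$\mathcal A(X)=\tfrac12\,\xi_X(TX-2)-\int_WK+\sum_F\alpha(F)\ \in\ \mathbb R/\mathbb Z. \tag{3.2}$$
The first term comes from the gravitino, and the second from the Chern–Simons coupling of the $C$-field.

**Theorem B.** *For every background on a closed 12-dimensional orientifold, $\mathcal A(X)=0$.*

**Remark 3.3.** The global anomaly of a loop of 11-dimensional backgrounds is computed by the adiabatic limit of (3.2) on its mapping torus. In particular the first term gives the holonomy of the square root of the determinant line bundle discussed in [F, Remark 1.16], with no loss of 2-torsion. Vanishing on all closed 12-dimensional spaces is the stronger form of anomaly cancellation used in [FH].

**Remark 3.4.** If $X$ is the double of a spin manifold with boundary, we are in the situation of [FM]. If $X$ consists of two copies of a spin manifold containing fivebranes, we are in that of [M]. Theorem B allows boundaries and fivebranes in unorientable spacetimes, and it includes codimensions 5 and 9.

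**Remark 3.5.** When there are no singular loci, Theorem B is the main theorem of [FH], which we use in the following form. *If $W$ is a closed pin⁺ 12-manifold with $\mathfrak m_c$-structure $c$ and orientation double cover $X$, then*
$$\tfrac12\,\xi_X(TX-2)\equiv\tfrac1{48}\langle c^3-Qc,[W]\rangle\pmod 1. \tag{3.6}$$
Sign conventions play no role in (3.6), since $-c$ is also an $\mathfrak m_c$-structure.

We need the local cancellation formulas as identities of differential forms. They are essentially known: see [HW] and [W2] in codimension 1, [W1] and [Y] in codimension 5, [DM] in codimension 9, and [W3] and [FHMM] for fivebranes.

Let $E$ be a singular locus in a 13-dimensional orientifold. Define $R_E=0$ if $E$ is a fivebrane. If $E$ is fixed, let $R_E$ be the top degree part of
$$\frac14\,\frac{\hat A(E)\,(\mathrm{ch}\,TE-\mathrm{ch}\,N-3)}{\mathrm{ch}\,\Delta(N)} .$$

**Lemma 3.7.** *Suppose that $G$ satisfies the boundary condition on $Y_E$. Then $\pi_*K-R_E$ is the top degree part of*
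$$\tfrac12\hat A(E)\,\mathrm{ch}(\mathrm{ad}),\qquad 0,\qquad \tfrac12\hat A(E),\qquad \tfrac12\hat A(E)\,\mathrm{ch}\,\Delta(N)+\tfrac18(b^2-L)$$
*in codimension 1, in codimension 5, in codimension 9, and for a fivebrane, respectively.*

*Proof.* Write $p_i=p_i(E)$ and $n_i=p_i(N)$. We use the expansions
$$\hat A=1-\frac{p_1}{24}+\frac{7p_1^2-4p_2}{5760}+\frac{-31p_1^3+44p_1p_2-16p_3}{967680}+\cdots,$$
$$\mathrm{ch}\,TE=\dim E+p_1+\frac{p_1^2-2p_2}{12}+\frac{p_1^3-3p_1p_2+3p_3}{360}+\cdots,$$
$$\mathrm{ch}\,\Delta(N)=2^{(k-1)/2}\Bigl(1+\frac{n_1}8+\frac{n_1^2+4n_2}{384}+\cdots\Bigr).$$
On $Y_E$ the form $Q$ is pulled back from $E$, and $8Q=4p_2+4n_2-(p_1-n_1)^2$.

In codimension 1 we have $\mathrm{ch}(\mathrm{ad})=248+60a+6a^2+a^3/3+\cdots$. Put
$$P=\frac{a^3}6-\frac{\lambda a^2}4+\frac{(3\lambda^2-Q)a}{24},$$
and let $\hat A_{12}$ be the part of $\hat A$ of degree 12. Then
$$\pi_*K=P+\frac{Q\lambda-\lambda^3}{48},\qquad R_E=\frac{Q\lambda-\lambda^3}{48}-124\hat A_{12},\qquad \tfrac12[\hat A\,\mathrm{ch}(\mathrm{ad})]_{12}=P+124\hat A_{12}.$$

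For the sphere bundle of a rank 5 bundle, the fiber integrals of $e(V)$, $e(V)^2$ and $e(V)^3$ are $2$, $0$ and $2n_2$ [BC]. These are identities of forms. Indeed, each integral is the Chern–Weil form of an invariant polynomial, which localization at the two poles of $S^4$ computes. For the projective bundle the integrals are halved. So in codimension 5,
$$\pi_*K=\frac{n_2-Q}{48}=\frac{(p_1-n_1)^2-4p_2+4n_2}{384}.$$
This agrees with
$$R_E=\frac1{16}\Bigl[(p_1-n_1)\Bigl(-\frac{p_1}{24}-\frac{n_1}8\Bigr)+\frac{p_1^2-2p_2-n_1^2+2n_2}{12}\Bigr].$$

In codimension 9 we have $K=0$ and
$$R_E=\frac1{64}\Bigl[-8\Bigl(-\frac{p_1}{24}-\frac{n_1}8\Bigr)+p_1-n_1\Bigr]=\frac{p_1}{48}.$$

For a fivebrane, $\pi_*K=(n_2-Q)/24+b^2/8$. With $L=(7p_2-p_1^2)/45$ we get
$$\tfrac12[\hat A\,\mathrm{ch}\,\Delta(N)]_8-\frac L8=\frac{(p_1-n_1)^2-4p_2+4n_2}{192}=\frac{n_2-Q}{24}.\qquad∎$$

With flux $m$ in codimension 5 we would have $\pi_*K=(m^3n_2-mQ)/48$. So the local anomaly forces $m=1$, which is half the flux of a fivebrane.

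*Proof of Theorem B.* By Theorem A, each singular locus $F$ bounds a locus $E$ over which its topological structure extends. Attach the disk bundles $D(N_E)$ to $X\times[0,1]$ along the tubes in $X\times\{1\}$. For a fixed component let $\tau$ act by $-1$ on the disks. For a fivebrane attach two copies, exchanged by $\tau$.

After smoothing corners we obtain a 13-dimensional orientifold $Z$ with boundary $X\sqcup X'$, where $X=X\times\{0\}$. The involution is free on $X'$, and we put $W'=X'/\tau$. The singular loci of $Z$ are the manifolds $E$, lengthened by collars, and $\partial E=F$. Give $Z$ an invariant metric which extends that of $X$ and is a product near the boundary. Extend the connection used in (3.1) to one of the same kind on $TZ$.

The $C$-field on $Y_F$ extends over $Y_E$ subject to the boundary condition. In codimension 1 we extend the $E_8$-connection, and for a fivebrane we extend $\check b$. In codimensions 5 and 9 the $\mathfrak m_c$-structure extends by Theorem A. In these two cases the twisted real cohomology of the fiber lies in degree 4 or 8 only. It follows that the real class of $c$ on $Y_E$ is represented by $e(V)$ or by $0$, respectively. It also follows that $H^3(Y_F;\tilde{\mathbb R})=0$. So a differential refinement with this curvature exists on $Y_E$, and it can be chosen to restrict to the given one on $Y_F$.

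We now have a $C$-field on $W\cup\bigcup Y_E$. The complement of thin tubes in $Z/\tau$ is a collar with this manifold at one end and $W'$ at the other. So the $C$-field extends over it, and in particular $W'$ acquires an $\mathfrak m_c$-structure. Since $K$ is closed, Stokes' theorem gives
$$\int_WK+\int_{W'}K=\sum_E\int_E\pi_*K. \tag{3.8}$$

Apply Lemma 1.1 to $TZ-3$, which restricts to $TX-2$ and $TX'-2$ on the boundary:
$$\tfrac12\xi_X(TX-2)+\tfrac12\xi_{X'}(TX'-2)\equiv\sum_E\int_ER_E\pmod 1. \tag{3.9}$$

The Dirac operators on $E$ which correspond to the terms of $\alpha(F)$ have even index. This is because spinors are quaternionic in dimensions 4 and 12, while in dimension 8 they are real and $\Delta(N)$ is quaternionic. So the Atiyah–Patodi–Singer theorem [APS] and Lemma 3.7 give
$$\alpha(F)\equiv\int_E(\pi_*K-R_E)\pmod 1. \tag{3.10}$$

Substituting (3.8)–(3.10) into (3.2), we find
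$$\mathcal A(X)\equiv-\Bigl(\tfrac12\xi_{X'}(TX'-2)-\int_{W'}K\Bigr)\pmod 1 .$$
The right side vanishes by (3.6). ∎

## §4. An anomaly of order two

Formula (3.2) makes sense when the $\mathfrak m_c$-structure along a component of codimension 5 has flux 1 but is not standard. Lemma 3.7 still holds, so there is no local anomaly. There can, however, be a global one.

**Proposition 4.1.** *There is a $C$-field on a closed 12-dimensional orientifold which satisfies all the conditions of §3 except the vanishing of the discrete torsion, and for which $\mathcal A(X)=\frac12$.*

**Remark 4.2.** This is consistent with the expectation from type IIA string theory that such a twist must be accompanied by fivebranes [Ho], [G].

*Proof.* Let $M=S^3\times S^1\times S^1$. Let $\tau$ act by $-1$ on $S^3=\mathbb R^3\cup\infty$ and by reflection on each circle. There are eight fixed points $m$. The involution lifts to the $\mathrm{Pin}^+$ bundle of a product spin structure, and the lift has square 1 because the fixed points have codimension 5. It assigns a sign $\epsilon_m$ to each fixed point. Since $M$ has positive scalar curvature, Theorem A of [F] gives $\sum\epsilon_m=0$.

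Let $M_0$ be the quotient by $\tau$ of the complement of small balls about the fixed points. As $H^5(M_0;\tilde{\mathbb Z})=0$, it has an $\mathfrak m_c$-structure. The fluxes through the eight copies of $\mathbb{RP}^4$ are odd and have sum zero. Every set of eight integers with sum zero is the set of fluxes of a class in $H^4(M_0;\tilde{\mathbb Z})$. So we may arrange that the fluxes are $\epsilon_m$, or if we prefer $-\epsilon_m$.

Put $X=M\times T^7$, and pull back the $C$-field from $M_0$. With the appropriate choice of sign it has flux 1 at each fixed component. It is standard there, since it is constant along $T^7$. By Theorem B its anomaly vanishes. With product connections $Q=0$.

Let $y_1,y_2,y_3$ be anti-invariant top degree forms of integral 1 on the three factors of $M$, each vanishing near the two fixed points of its factor. They represent twisted integral classes, namely equivariant Thom classes. With coordinates $\theta_i$ on $T^7=\mathbb R^7/\mathbb Z^7$, set
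$$x_1=y_1\,d\theta_1,\qquad x_2=y_2\,d\theta_2\,d\theta_3\,d\theta_4,\qquad x_3=y_3\,d\theta_5\,d\theta_6\,d\theta_7,\qquad x=x_1+x_2+x_3 .$$

Replace $G$ by $G+2x$, and change the $\mathfrak m_c$-structure by the corresponding integral class. The boundary values of $G$ are unchanged. The form $K$ changes by
$$\tfrac16x^3+\tfrac14Gx^2+\tfrac18G^2x .$$
The last two terms have degree greater than 5 along $M$, so they vanish. The first is $x_1x_2x_3$. Its integral is $\pm1$ over $X$, and hence $\pm\frac12$ over $W$. The other terms of (3.2) do not change, so the new anomaly is $\frac12$. ∎
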